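\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\numberwithin{equation}{section}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{rmrk}[dfn]{Remark}

\newcommand{\cla}{\mathcal{A}}
\newcommand{\clb}{\mathcal{B}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\hta}{\hat{\cla}}
\newcommand{\seq}{\subseteq}
\newcommand{\ol}{\overline}
\newcommand{\lgl}{\langle}
\newcommand{\rgl}{\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\prf}{\noindent\textit{Proof}: }
\newcommand{\qed}{\mbox{}\hfill$\Box$\vspace{1ex}}

\begin{document}

\title{Short Proofs of Pal's Theorems on Regular Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\centerline{\bf Abstract}
Pal proved that a semiregular operator on a liminal $C^*$-algebra has a
regular extension when the $z$-transforms of its fibres, corrected by
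suitable coisometries, come from a single multiplier. He also proved that
closed semiregular operators on $C^*$-algebras of compact operators, and
on abelian $C^*$-algebras, are regular. We give short direct proofs of
these results. The extension theorem reduces to one linear equation,
checked in each irreducible representation. The theorem on compact
operators takes one application of the Riesz representation theorem.
Neither proof needs separability, a Stone--Weierstrass type theorem, or a
theorem on complemented submodules.\\[1ex]
{\bf AMS Subject Classification No.:} 46L08, 46H25, 47C15
\end{quotation}

\section{Introduction}\label{s1}
Regular operators on Hilbert $C^*$-modules go back to the work of Baaj and
Julg (\cite{bj}) in KK-theory and of Woronowicz (\cite{wo}) on noncompact
quantum groups. The standard account is in Lance's book (\cite{la}).
For Hilbert modules $E$ and $F$ over a $C^*$-algebra $\cla$,
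{\em regularity} of an operator $T$ from $E$ to $F$ consists of three
requirements:
\begin{enumerate}\renewcommand{\theenumi}{\alph{enumi}}
\item $T$ has dense domain and closed graph,
\item $T^*$ has dense domain,
\item $I+T^*T$ has dense range in $E$.
\end{enumerate}
The last is the hard one to verify. Pal (\cite{pa1}) asked when it follows
from the other two, and when it can be achieved by extending the operator.
His paper leads up to a criterion for the existence of a regular extension
on a liminal $C^*$-algebra (theorem~6.7 there). Before that, he shows that
(c) is automatic on $C^*$-algebras of compact operators (theorem~5.8) and
on abelian ones (proposition~4.1).

The only earlier proof of the extension criterion that we know is Pal's.
It uses a classification of the regular restrictions and extensions of a
regular operator (propositions~6.1--6.3), an auxiliary operator assembled
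from the fibres (lemmas~6.4--6.6), and a result of Woronowicz that deduces
density in $\cla$ from density in all irreducible representations
(proposition~2.5 in \cite{wo}). Regularity of the fibres comes from a
correspondence between operators on a module and on its algebra of compact
operators (section~3 of \cite{pa1}).

The theorem on compact operators has several proofs. Pal's combines that
correspondence with a decomposition over the spectrum and a
Stone--Weierstrass type theorem. Frank and Sharifi (\cite{fs}) gave a short
deduction from the theorem of Magajna (\cite{ma}) and Schweizer (\cite{sc})
that closed submodules over these algebras are orthogonally complemented.
In that approach the work lies in the quoted theorem.
Gulja\v{s} (\cite{gu}), building on \cite{bg2}, set up an operation
preserving bijection between closed densely defined operators on a module
over the compacts and those on a Hilbert space. For general algebras,
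regularity can be tested by the local--global principle of Pierrot
(\cite{pi}) and of Kaad and Lesch (\cite{kl}). The latter paper also
recovers the abelian case.

Here all three results are proved directly. The graph of an operator with
$z$-transform $z$ is the set of solutions $(a,b)$ of
\[
za=(I-zz^*)^{1/2}b.
\]
Our main observation is that, under Pal's hypothesis, the image of this
equation in an irreducible representation is the corresponding equation for
the fibre, multiplied on the left by a coisometry. Irreducible
representations are then needed only to verify an equality, and the
classification, the auxiliary operator and the density result all drop out
(section~\ref{s5}). For algebras of compact operators we solve
$(I+T^*T)x=c$ in the weak sense for a dense set of $c$, without decomposing
the algebra, complementing the graph or lifting operators from a Hilbert
space (section~\ref{s4}). This also gives regularity of the fibres in the
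liminal case.

The individual devices are not new. Lemma~\ref{graph} belongs to the
standard theory of the $z$-transform (compare sections~1 and~2 of
\cite{wo}). The formula for $c$ in its proof, and the remark that
$(I-z^*z)^{1/2}\cla$ is dense once it contains the domain of a semiregular
operator, were used by Pal in a later paper on essential ideals
(proposition~2.5 and lemma~2.10 in the arXiv version of \cite{pa2}).
Cutting a module down by a projection and taking traces is an idea found in
Baki\'{c} and Gulja\v{s} (\cite{bg2}). The passage from orthogonality for
the trace to module orthogonality comes from the theory of Hilbert
$H^*$-modules (\cite{sa}, \cite{bg1}). Solving $(I+T^*T)x=c$ by means of the
graph inner product is von Neumann's classical argument.

\vspace{1ex}
{\bf Notations}. No algebra or space is assumed separable. Modules are
right modules, and inner products are linear in the second variable; on
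$\cla$ itself, $\lgl a,b\rgl=a^*b$. An operator $T$ is an $\cla$-linear map
on a submodule $D(T)$, with graph $G(T)$. We write $\clb(\clh)$ and
$\clb_0(\clh)$ for the bounded and the compact operators on a Hilbert space
$\clh$, $M(\cla)$ for the multiplier algebra, and $\hta$ for the spectrum.
Each $\pi\in\hta$ extends to a unital $*$-homomorphism
$M(\cla)\to M(\pi(\cla))\seq\clb(\clh_\pi)$, again written $\pi$. These
extensions separate the points of $M(\cla)$, so $\|m\|=\sup_\pi\|\pi(m)\|$
for $m\in M(\cla)$. For a contraction $z\in M(\cla)$ we put
\[
p_z=(I-z^*z)^{1/2},\qquad q_z=(I-zz^*)^{1/2},\qquad
G_z=\{(p_zc,\,zc):c\in\cla\}.
\]

Pal's criterion is phrased in terms of $z$-transforms, so we record what
they are (\cite{wo}; \cite{la}, chapters~9 and~10). This is the only fact
about regular operators that we quote, and it serves only to give the
statements their meaning.

\begin{thm}\label{ztr}
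For every regular operator $T$ on $\cla$ there is exactly one contraction
$z\in M(\cla)$ with $G(T)=G_z$, namely $z=T(I+T^*T)^{-1/2}$. It is called
the $z$-transform of $T$.
\end{thm}

\section{Semiregular operators and graphs}\label{s2}
We use the terminology of \cite{pa1}.

\begin{dfn}
A closable operator is {\em semiregular} if it and its adjoint both have
dense domains.
\end{dfn}

The closure of a semiregular operator has the same adjoint, and so is
semiregular too. If $S$ is semiregular on $\cla$, its {\em fibre} at
$\pi\in\hta$ is the operator on $\pi(\cla)$ given by
\[
S_\pi\,\pi(a)=\pi(Sa),\qquad a\in D(S).
\]
We have $\lgl\pi(Sa),\pi(b)\rgl=\lgl\pi(a),\pi(S^*b)\rgl$ for $a\in D(S)$
and $b\in D(S^*)$, and both $\pi(D(S))$ and $\pi(D(S^*))$ are dense in
$\pi(\cla)$. Hence $S_\pi$ is well defined and semiregular.

\begin{lmma}\label{graph}
Let $z\in M(\cla)$ be a contraction. Then
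\begin{enumerate}
\item $G_z=\{(a,b)\in\cla\oplus\cla: za=q_zb\}$,
\item if $p_z\cla$ is dense in $\cla$, then $G_z$ is the graph of a regular
operator.
\end{enumerate}
\end{lmma}
\prf Write $p=p_z$ and $q=q_z$. From $zp^2=q^2z$ and polynomial
approximation of the square root we get $zp=qz$, and hence $pz^*=z^*q$.

1. Every pair $(pc,zc)$ solves the equation, since $zp=qz$. Conversely, if
$za=qb$, put $c=pa+z^*b$. Then
\[
pc=p^2a+z^*qb=(p^2+z^*z)a=a,\qquad
zc=qza+zz^*b=(q^2+zz^*)b=b.
\]

2. Being selfadjoint with dense range, $p$ is injective. So $T(pc)=zc$
defines a densely defined operator with graph $G_z$, which is closed by
part~1. Since $\lgl zc,qd\rgl=\lgl pc,z^*d\rgl$, we have $q\cla\seq D(T^*)$
and $T^*(qd)=z^*d$. The closure of $q\cla$ contains $z\cla$, because
$zp\cla\seq q\cla$. It therefore contains every $b=q^2b+zz^*b$ in $\cla$,
and $D(T^*)$ is dense. Finally $T(p^2c)=zpc=qzc$, so
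$(I+T^*T)p^2c=p^2c+z^*zc=c$ for all $c\in\cla$.\qed

\section{Abelian algebras}\label{s3}
This case is independent of the others. It does not require identifying the
operator with multiplication by a function.

\begin{ppsn}\label{abelian}
For $X$ locally compact and Hausdorff, every closed semiregular operator $T$
on $C_0(X)$ is regular.
\end{ppsn}
\prf Given $t\in X$, choose $f\in D(T)$ and $g\in D(T^*)$, both nonzero at
$t$. Then $h=fg\in D(T)$ and $Th=g\,Tf\in D(T^*)$. The function
\[
\ol{h}\,(I+T^*T)h=|h|^2+|Th|^2
\]
is nonzero at $t$. Thus the range of $I+T^*T$ is an ideal of $C_0(X)$
without a common zero, and such an ideal is dense.\qed

\section{Algebras of compact operators}\label{s4}
Theorem~5.8 of \cite{pa1} is the case of the next result in which $\clh$ is
separable and $E=F=\cla$.

\begin{thm}\label{compact}
Let $E$ and $F$ be Hilbert modules over a $C^*$-subalgebra $\cla$ of
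$\clb_0(\clh)$. Every closed semiregular operator $T$ from $E$ to $F$ is
regular.
\end{thm}
\prf For $c\in E$ and $\epsilon>0$, the spectral projection $e$ of the
compact operator $\lgl c,c\rgl$ for the interval $(\epsilon,\infty)$ lies in
$\cla$, has finite rank, and satisfies $\|c-ce\|^2\leq\epsilon$. So it
suffices to solve $(I+T^*T)x=c$ when $c=ce$ for a finite rank projection
$e\in\cla$.

Put $[y,x]=\lgl y,x\rgl+\lgl Ty,Tx\rgl$ for $x,y\in D(T)$, and let
$V=\{v\in D(T):ve=v\}$. As $T$ is closed, $V$ is complete in the graph norm
$\|[v,v]\|^{1/2}$. On $V$ the form $[\cdot,\cdot]$ takes values in
$e\cla e$, so
\[
\|[v,v]\|\leq\Tr\,[v,v]\leq(\Tr e)\,\|[v,v]\|.
\]
Hence $V$ is a Hilbert space under $\Tr\,[\cdot,\cdot]$. Since
$|\Tr\lgl v,c\rgl|\leq(\Tr e)\|v\|\|c\|$ on $V$, the Riesz representation
theorem gives an $x\in V$ with
\begin{equation}\label{weak}
\Tr\bigl([v,x]-\lgl v,c\rgl\bigr)=0\qquad\mbox{for all }v\in V.
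\end{equation}

Now take any $y\in D(T)$ and put $h=[y,x]-\lgl y,c\rgl\in\cla$. Then $he=h$,
so $yh\in V$. For $v=yh$, equation (\ref{weak}) reads $\Tr(h^*h)=0$, whence
$h=0$. Thus $\lgl Ty,Tx\rgl=\lgl y,c-x\rgl$ for all $y\in D(T)$. This says
that $Tx\in D(T^*)$ and $(I+T^*T)x=c$.\qed

\begin{rmrk}
{\rm
Over these algebras, density of $D(T^*)$ is known to be automatic for closed
densely defined $T$ (\cite{fs}, \cite{gu}). The proof above did not use it,
and the same argument yields it. Let $d\in Fe$, and replace
$\lgl\,\cdot\,,c\rgl$ by $\lgl T\,\cdot\,,d\rgl$. We obtain $x\in V$ such
that $r=d-Tx$ satisfies $\lgl Ty,r\rgl=\lgl y,x\rgl$ for all $y\in D(T)$.
So $r\in D(T^*)\cap Fe$ and $\lgl d,r\rgl=\lgl r,r\rgl+\lgl x,x\rgl$. If $d$
is orthogonal to $D(T^*)\cap Fe$ in the Hilbert space
$(Fe,\Tr\lgl\cdot,\cdot\rgl)$, this forces $r=0$ and $x=0$, hence $d=0$.
Therefore $D(T^*)\cap Fe$ is dense in $Fe$, and the union of the spaces
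$Fe$ is dense in $F$.
}
\end{rmrk}

\section{Regular extensions}\label{s5}
Let $S$ be a semiregular operator on a liminal $C^*$-algebra $\cla$. Each
$\pi(\cla)$ consists of compact operators, so each $\ol{S_\pi}$ is regular
by theorem~\ref{compact}. This is the only use of liminality. What follows
holds on any $C^*$-algebra, provided all the $\ol{S_\pi}$ are regular.
Denote their $z$-transforms by $z_\pi\in\clb(\clh_\pi)$. We can now prove
theorem~6.7 of \cite{pa1}.

\begin{thm}\label{ext}
Let $z\in M(\cla)$. Assume that for every $\pi\in\hta$ there is a coisometry
$u_\pi\in\clb(\clh_\pi)$ with
\begin{equation}\label{hyp}
\pi(z)=u_\pi z_\pi,\qquad
\bigl(u_\pi(I-z_\pi z_\pi^*)u_\pi^*\bigr)^{1/2}
   =u_\pi(I-z_\pi z_\pi^*)^{1/2}.
\end{equation}
Then $S$ has a regular extension, with $z$-transform $z$.
\end{thm}
\prf We have $\|z\|=\sup_\pi\|u_\pi z_\pi\|\leq1$. Since $u_\pi u_\pi^*=I$,
condition (\ref{hyp}) gives
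\[
\pi(q_z)=(I-u_\pi z_\pi z_\pi^*u_\pi^*)^{1/2}=u_\pi q_{z_\pi}.
\]
Let $a\in D(S)$. The pair $(\pi(a),\pi(Sa))$ lies in
$G(\ol{S_\pi})=G_{z_\pi}$, so by part~1 of lemma~\ref{graph}, applied to
$\pi(\cla)$,
\[
\pi(za-q_zSa)=u_\pi\bigl(z_\pi\pi(a)-q_{z_\pi}\pi(Sa)\bigr)=0
\qquad\mbox{for all }\pi\in\hta.
\]
Hence $za=q_zSa$, and part~1 applied to $\cla$ gives $G(S)\seq G_z$. In
particular $p_z\cla$ contains $D(S)$ and is dense. By part~2, $G_z$ is the
graph of a regular operator.\qed

\begin{rmrk}
{\rm
Suppose that every $u_\pi$ is $I$. Testing $za=q_zb$ in each $\pi$ shows
that $G_z$ consists of the pairs $(a,b)$ with
$(\pi(a),\pi(b))\in G(\ol{S_\pi})$ for all $\pi$. The extension is then the
operator called $\tilde S$ in \cite{pa1}, and we recover remark~6.8 of that
paper.
}
\end{rmrk}

The criterion accounts for every regular extension. This is implicit in
proposition~6.3 of \cite{pa1}; the linear equation gives it at once, with a
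formula for the coisometries.

\begin{ppsn}
If $z$ is the $z$-transform of a regular extension of $S$, then the operators
$u_\pi=\pi(z)z_\pi^*+\pi(q_z)q_{z_\pi}$ are coisometries satisfying
{\rm(\ref{hyp})}.
\end{ppsn}
\prf Fix $\pi$ and write $v=\pi(z)$, $w=z_\pi$, $u=u_\pi$. Apply $\pi$ to the
equations $za=q_zSa$, $a\in D(S)$, and pass to the closure. This gives
$va'=q_vb'$ for all $(a',b')\in G(\ol{S_\pi})=G_w$, that is, $vp_w=q_vw$.
Using $q_ww=wp_w$ and its adjoint, we find
\[
uw=vw^*w+q_vwp_w=v(w^*w+p_w^2)=v,
\]
\[
uq_w=vp_ww^*+q_vq_w^2=q_v(ww^*+q_w^2)=q_v.
\]
Therefore $uu^*=u(ww^*+q_w^2)u^*=vv^*+q_v^2=I$, and
$(uq_w^2u^*)^{1/2}=q_v=uq_w$.\qed

\end{document}
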